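\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Prob}{{\mathbb P}}
\newcommand{\ee}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Conf}{{\mathrm{Conf}}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\oPsi}{{\overline\Psi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}

\begin{document}

\title[A short proof of quasi-invariance]{A Short Proof of the Quasi-Invariance of Determinantal Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bufetov proved that determinantal point processes on $\R$ with the division property and a growth condition are quasi-invariant under compactly supported changes of variable, and he expressed the Radon-Nikodym derivative through a regularized multiplicative functional. We give a short proof, both in the continuous case (Theorem \ref{main-cont}) and in the discrete case (Theorem \ref{main-discr}). A dimension-free inequality for finite determinants bounds the total variation distance between one Palm measure and another Palm measure weighted by a finite product. This single bound shows that the regularized functional exists, identifies it as the Radon-Nikodym derivative, and gives a rate of convergence.
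\end{abstract}

\maketitle

\section{Introduction}

\subsection{Outline of the results}
Quasi-invariance under finite permutations was discovered by G.~Olshanski \cite{Ols1} for the Gamma kernel process. A.~I.~Bufetov \cite{Buf} proved it, together with its continuous analogue, for processes governed by projections whose range is stable under division by linear factors. The class includes the sine, Airy and Bessel processes. The central assertion is that the reduced Palm measures at $p_1,\dots,p_l$ and at $q_1,\dots,q_l$ are equivalent, the density being a regularized product, over all particles $x$, of the values $h(x)^2$, where
\begin{equation}\label{h}
h(x)=\prod_{i=1}^l\frac{x-p_i}{x-q_i}.
\end{equation}

The product may diverge, and $h$ has zeros and poles. In \cite{Buf} these difficulties are overcome by regularizing additive functionals, estimating their exponential moments, splitting $h^2$ into three factors, and following the corresponding projections in the locally trace class topology. Bufetov and Qiu \cite{BQ} extend that scheme to spaces of holomorphic functions. The regularization is expressed through the Hilbert-Carleman determinant in \cite[Section 7]{Ols2} and, most recently, in \cite[Proposition 1]{Buf26}. In this approach the functional is constructed first, and a separate argument identifies the measure that it defines.

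In this paper the truncated product is compared directly with the measure to which it should lead. One inequality, Proposition \ref{key}, then replaces both the construction and the identification. We use no Fredholm or Hilbert-Carleman determinants and no formula for the projection onto a weighted subspace. No estimate of the kernel near the poles of $h$ is required, so smoothness of the kernel plays no part.

\subsection{Subspaces and determinantal measures}
Let $\mu$ be a $\sigma$-finite Borel measure on $\R$ and $U$ a Borel set of full measure. In the \emph{continuous case} $\mu$ has no atoms. In the \emph{discrete case} $\mu$ is the counting measure on a set $E$ without accumulation points, and $U=E$. Let $L\subset L_2(\R,\mu)$ be a closed subspace and $\Pi$ the orthogonal projection onto it. The following hypotheses come from \cite{Buf}.

\begin{assumption}\label{ker}
The space $L$ has a Borel reproducing kernel $\Pi(x,y)$ on $U\times U$: for $q\in U$, the function $v_q=\Pi(\cdot,q)$ lies in $L$, and $\varphi(q)=\langle\varphi,v_q\rangle$ for all $\varphi\in L$. The function $\Pi(x,x)$ is $\mu$-integrable on bounded sets.
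\end{assumption}

\begin{assumption}\label{div}
Every $\varphi\in L$ vanishing at a point $p\in U$ equals $(x-p)\psi$, as an element of $L_2(\R,\mu)$, for some $\psi\in L$.
\end{assumption}

\begin{assumption}\label{growth}
In the continuous case, the measure
$$
d\nu(x)=\frac{\Pi(x,x)}{1+x^2}\,d\mu(x)
$$
is finite. In the discrete case, $\sum_{x\in E}(1+x^2)^{-1}<\infty$.
\end{assumption}

Let $\Conf(\R)$ be the space of locally finite subsets of $\R$, and let $\Prob$ be the determinantal measure on $\Conf(\R)$ with kernel $\Pi$. For a set $\bq=\{q_1,\dots,q_l\}\subset U$ put
$$
L(\bq)=\{\varphi\in L:\varphi|_{\bq}=0\},\qquad
\rho(\bq)=\det\bigl(\Pi(q_i,q_j)\bigr)_{i,j=1}^l .
$$
Let $\Pi^{\bq}$ be the reproducing kernel of $L(\bq)$ and $\Prob^{\bq}$ its determinantal measure. This is the reduced Palm measure of $\Prob$ at $\bq$, see \eqref{campbell}.

The main examples are supplied by the next statement, which is Proposition 1.2 of \cite{Buf}.

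\begin{proposition}\label{integrable}
Let Assumption \ref{ker} hold, and let
$$
(x-y)\Pi(x,y)=A(x)B(y)-A(y)B(x),\qquad x,y\in U,
$$
where $A,B$ are linearly independent and have no common zero. In the continuous case suppose, as in \cite{Buf}, that $\varphi/(x-p)$ is square-integrable whenever $\varphi\in L$ vanishes at $p\in U$. Then Assumption \ref{div} holds.
\end{proposition}

\subsection{The theorem in the continuous case}
Let $\bp,\bq$ be two $l$-point subsets of $U$, not necessarily disjoint, and let $h$ be given by \eqref{h}. Set
\begin{gather*}
W_{R,\varepsilon}=\{x\in\R: |x|\le R,\ \min_i|x-q_i|\ge\varepsilon\},\\
\oPsi_{R,\varepsilon}(\bp;\bq;X)=C(R,\varepsilon)\prod_{x\in X\cap W_{R,\varepsilon}}h(x)^2,
\end{gather*}
where $C(R,\varepsilon)$ makes the $\Prob^{\bq}$-expectation equal to $1$.

\begin{proposition}\label{lim-cont}
Under Assumptions \ref{ker}--\ref{growth}, as $R\to\infty$ and $\varepsilon\to0$ jointly, the functions $\oPsi_{R,\varepsilon}$ converge in $L_1(\Prob^{\bq})$ to a limit $\oPsi=\oPsi(\bp;\bq;\cdot)$. For large $R$ and small $\varepsilon$,
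\begin{equation}\label{rate}
\|\oPsi_{R,\varepsilon}-\oPsi\|^2_{L_1(\Prob^{\bq})}\le C\,\nu(\R\setminus W_{R,\varepsilon}),
\end{equation}
where $C$ depends only on $\bp$ and $\bq$.
\end{proposition}

A bijection $F$ of the phase space acts on configurations particle by particle. For a measure $m$ we write $(m\circ F)(Z)=m(F(Z))$.

\begin{theorem}[{\cite[Theorem 1.4]{Buf}}]\label{main-cont}
Suppose that $\mu$ has no atoms and Assumptions \ref{ker}--\ref{growth} hold.
\begin{enumerate}
\item For all $l$ and all $l$-point sets $\bp,\bq\subset U$, the measures $\Prob^{\bp}$ and $\Prob^{\bq}$ are equivalent, and $d\Prob^{\bp}/d\Prob^{\bq}=\oPsi(\bp;\bq;\cdot)$.
\item Let $F$ be a Borel automorphism of $\R$ that preserves the class of $\mu$ and fixes every point outside a bounded Borel set $V$. Then $\Prob\circ F$ is equivalent to $\Prob$. For $\Prob$-almost every $X$, with $\bq=X\cap V$,
\begin{equation}\label{rn-cont}
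\frac{d\Prob\circ F}{d\Prob}(X)=\oPsi(F\bq;\bq;X\setminus V)\,
\frac{\rho(F\bq)}{\rho(\bq)}\prod_{q\in\bq}\frac{d\mu\circ F}{d\mu}(q).
\end{equation}
\end{enumerate}
\end{theorem}

In \eqref{rn-cont} we take a version of $\oPsi$ that is Borel in all its arguments. One is exhibited in the proof.

\subsection{The theorem in the discrete case}
Let $N\subset E$ be a finite set that supports no nonzero function of $L$, and let $\sigma$ be a permutation of $N$, extended to $E$ by the identity. For $\bq\subset N$ put
$$
H_{\bq}=\chi_{E\setminus N}L(\bq),\qquad
\eta(\bq)=\det\bigl(\delta_{xy}-\Pi^{\bq}(x,y)\bigr)_{x,y\in N}.
$$
The subspace $H_{\bq}=(L(\bq)+\ell_2(N))\cap\ell_2(E\setminus N)$ is closed, because $\ell_2(N)$ is finite-dimensional. Let $\Prob_{H_{\bq}}$ be its determinantal measure. Set
$$
\oPsi_R(\sigma;\bq;X)=C(R)\prod_{x\in X\setminus N,\ |x|\le R}\ \prod_{q\in\bq}
\left(\frac{x-\sigma(q)}{x-q}\right)^2,
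$$
where $C(R)$ makes the $\Prob_{H_{\bq}}$-expectation equal to $1$.

\begin{proposition}\label{lim-discr}
Under Assumption \ref{growth}, as $R\to\infty$, the functions $\oPsi_R$ converge in $L_1(\Prob_{H_{\bq}})$ to a limit $\oPsi(\sigma;\bq;\cdot)$.
\end{proposition}

\begin{theorem}[{cf. \cite[Theorem 1.6]{Buf}}]\label{main-discr}
In the discrete case, let Assumptions \ref{ker}--\ref{growth} hold, and let $N,\sigma$ be as above. Then $\Prob\circ\sigma$ is equivalent to $\Prob$. For $\Prob$-almost every $X$, with $\bq=X\cap N$,
\begin{equation}\label{rn-discr}
\frac{d\Prob\circ\sigma}{d\Prob}(X)=\oPsi(\sigma;\bq;X\setminus N)\,
\frac{\rho(\sigma\bq)\,\eta(\sigma\bq)}{\rho(\bq)\,\eta(\bq)}.
\end{equation}
Consequently, if $L$ has no nonzero finitely supported element, all finite permutations of $E$ preserve the class of $\Prob$.
\end{theorem}

{\bf Remark.} The factor $\eta(\sigma\bq)/\eta(\bq)$ is absent from the statement in the arXiv version of \cite{Buf}. It is needed: since $\oPsi$ has expectation $1$, the constant in \eqref{rn-discr} must be $\Prob(X\cap N=\sigma\bq)/\Prob(X\cap N=\bq)$. For example, let $L$ consist of the affine functions on $\{0,1,2,3\}$, let $\sigma$ transpose the points of $N=\{0,1\}$, and let $\bq=\{0\}$. The ratio of probabilities is $5/13$, whereas $\rho(\sigma\bq)/\rho(\bq)=3/7$.

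\subsection{Outline of the argument}
As in \cite{Buf}, division gives $L(\bp)=hL(\bq)$. Take a window $W=W_{R,\varepsilon}$, and let $u$ equal $1$ on $W$ and $1/h$ elsewhere. If $L$ is finite-dimensional, then $\oPsi_{R,\varepsilon}\Prob^{\bq}$ is the determinantal measure of the space $uhL(\bq)=uL(\bp)$. The Cauchy-Schwarz inequality bounds its distance from $\Prob^{\bp}$ by
$$
2\left(\int|u(x)-1|^2\,\Pi^{\bp}(x,x)\,d\mu(x)\right)^{1/2}.
$$
The dimension does not enter, so the bound persists for infinite-dimensional $L$. The poles of $h$ are now zeros of $u$, and the zeros of $h$ lie in $W$, where $u=1$. The bound therefore tends to zero by dominated convergence.

The finite-dimensional inequality is of a known type. Baraud \cite{Bar} bounds the Hellinger distance between finite determinantal processes in terms of their orthonormal families, and Bittel, Mele, Eisert and Leone \cite{BMEL} prove related trace-distance bounds for fermionic states. Exhaustion by finite-dimensional subspaces is standard, see Lyons \cite{Lyons}. For particular processes, quasi-invariance and equivalence of Palm measures were derived from special approximations by Olshanski \cite{Ols1} and by Osada and Shirai \cite{OS}. The contribution of this paper is to apply the inequality to the part of $1/h$ that lies outside the window. An arbitrary exhaustion then suffices.

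\subsection{Organization of the paper}
Section 2 states the standard facts on determinantal measures that we use and proves an approximation lemma. Section 3 draws the consequences of the division property. Section 4 contains the main inequality and the proofs of the theorems. No result of \cite{Buf} is assumed.

\section{Determinantal measures and Palm distributions}

\subsection{Standard facts}
Call a closed subspace $H\subset L_2(\R,\mu)$ \emph{admissible} if it satisfies Assumption \ref{ker}. Its kernel is $\Pi_H(x,y)=\sum_i e_i(x)\overline{e_i(y)}$ for any orthonormal basis $(e_i)$. A closed subspace $K\subset H$ is again admissible, and $\Pi_K(x,x)\le\Pi_H(x,x)$. Finite-dimensional subspaces are admissible once Borel representatives of a basis are chosen. In the discrete case every closed subspace is admissible, and $\Pi_H(x,x)\le1$.

We use three known facts.

(a) For admissible $H$ there is a unique probability measure $\Prob_H$ on $\Conf(\R)$ whose correlation functions with respect to $\mu$ are $\det(\Pi_H(x_i,x_j))$, see \cite{Mac,Sos,ST}. We write $\ee_H$ for its expectation. Thus $\Prob=\Prob_L$ and $\Prob^{\bq}=\Prob_{L(\bq)}$.

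(b) If $H$ has a finite basis $\varphi_1,\dots,\varphi_n$, then $\Prob_H$ is the law of the set $\{x_1,\dots,x_n\}$, where $(x_1,\dots,x_n)$ has density proportional to $|\det(\varphi_i(x_j))|^2$ with respect to $\mu^{\otimes n}$, see \cite{HKPV}.

(c) The $\Prob^{\bq}$ are the reduced Palm measures of $\Prob$ (Shirai and Takahashi \cite{ST}). This means that for Borel $f\ge0$,
\begin{equation}\label{campbell}
\ee_L\sum_{\bq\subset X,\ |\bq|=l}f(\bq,X\setminus\bq)
=\frac1{l!}\int_{U^l}\rho(\bq)\int f(\bq,Y)\,d\Prob^{\bq}(Y)\,d\mu^{\otimes l}(\bq).
\end{equation}
Tuples with repeated entries contribute nothing, since $\rho$ vanishes on them.

For a bounded Borel set $V$ and a Borel function $G\ge0$, take $f(\bq,Y)=G(\bq\cup Y)$ if $\bq\subset V$ and $Y\cap V=\varnothing$, and $f=0$ otherwise. Summing \eqref{campbell} over $l$ gives
\begin{equation}\label{disint}
\int G\,d\Prob=\sum_{l\ge0}\frac1{l!}\int\limits_{V^l}\rho(\bq)
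\int\limits_{\{Y\cap V=\varnothing\}}G(\bq\cup Y)\,d\Prob^{\bq}(Y)\,d\mu^{\otimes l}(\bq).
\end{equation}

\subsection{Increasing sequences of subspaces}
Call a Borel function $f$ on $\Conf(\R)$ \emph{local} if, for some bounded Borel set $B$ and some $C\ge1$, we have $f(X)=f(X\cap B)$ and $|f(X)|\le C^{|X\cap B|}$.

\begin{lemma}\label{approx}
Let $H$ be admissible, and let $K_1\subset K_2\subset\dots$ be finite-dimensional subspaces of $H$ with dense union. Then every local $f$ is $\Prob_H$-integrable, and $\ee_{K_n}f\to\ee_Hf$.
\end{lemma}

\begin{proof}
For finite $Y\subset B$ put $\hat f(Y)=\sum_{Z\subset Y}(-1)^{|Y\setminus Z|}f(Z)$. Then $|\hat f(Y)|\le(1+C)^{|Y|}$ and $f(X)=\sum_{Y\subset X\cap B}\hat f(Y)$. By the definition of correlation functions,
\begin{equation}\label{series}
\ee_Hf=\sum_{k\ge0}\frac1{k!}\int_{B^k}\hat f(\{x_1,\dots,x_k\})\det\bigl(\Pi_H(x_i,x_j)\bigr)\,d\mu^{\otimes k}.
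\end{equation}
Indeed, Hadamard's inequality bounds the integrand by $(1+C)^k\prod_i\Pi_H(x_i,x_i)$, so the expansion converges absolutely. The same majorant serves for every $K_n$, and $\Pi_{K_n}\to\Pi_H$ pointwise. Dominated convergence completes the proof.
\end{proof}

\section{Division and Palm subspaces}

Assumption \ref{ker} is in force throughout this section. Assumption \ref{div} is in force in the first two subsections.

\subsection{The relation between Palm subspaces}
We first describe the subspaces in which division can be repeated indefinitely. For a detailed study of the division property see Bufetov and Romanov \cite{BR}.

\begin{lemma}\label{eigen}
Let $q\in U$, and let $M\subset L$ be a closed subspace with $M\subset(x-q)M$. Then $M$ has an orthonormal basis of functions each supported at one point. In particular, $M=0$ in the continuous case.
\end{lemma}

\begin{proof}
Put $r(x)=1/(x-q)$ for $x\ne q$ and $r(q)=0$. If $q$ is an atom, all functions of $M$ vanish there. So in both cases multiplication by $r$ defines a symmetric operator $T\colon M\to M$, which is bounded by the closed graph theorem. Multiplication by $\chi_{[-R,R]}$ is Hilbert-Schmidt on $L$ by Assumption \ref{ker}, and $\chi_{[-R,R]}T\to T$ in norm because $r$ vanishes at infinity. Hence $T$ is compact and has an orthonormal basis of eigenfunctions. As $r$ is injective, each of them is supported at one point.
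\end{proof}

It follows that \emph{an identity $\varphi=(x-q)\psi$ between elements of $L$ holds at every point $p\in U$}, and not only almost everywhere. Only the continuous case needs proof. The element $\xi=\varphi+(q-p)\psi$ of $L$ equals $(x-p)\psi$ almost everywhere, and we must show that $\xi(p)=0$. Otherwise $L=L(\{p\})+{\mathbb C}\xi\subset(x-p)L$, so $L=0$ by Lemma \ref{eigen}, a contradiction.

The following is a form of the relation between Palm subspaces found in \cite[Section 3]{Buf}.

\begin{proposition}\label{palm}
Let $D_l=\{\psi:\ \psi,x\psi,\dots,x^l\psi\in L\}$. For every $l$-point set $\bq\subset U$ we have
$L(\bq)=(x-q_1)\cdots(x-q_l)D_l$.
\end{proposition}

\begin{proof}
An element of the right-hand side lies in $L$ and in $(x-q_i)L$, so it vanishes at $q_i$. Conversely, let $\psi_0\in L(\bq)$. Successive division gives $\psi_{i-1}=(x-q_i)\psi_i$, where $\psi_i\in L$ vanishes at $q_{i+1},\dots,q_l$. The functions $\psi_l,\dots,\psi_0\in L$ are the products of $\psi_l$ with monic polynomials of degrees $0,\dots,l$. Hence $\psi_l\in D_l$.
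\end{proof}

\subsection{Zeros of the correlation functions}

\begin{proposition}\label{zeros}
Let $N\subset U$ be a finite set that supports no nonzero element of $L$; in the continuous case any finite set will do. If $\bp,\bq\subset N$ and $|\bp|=|\bq|$, then $\rho(\bp)=0$ if and only if $\rho(\bq)=0$.
\end{proposition}

\begin{proof}
Suppose that $S\subset N$, $q\in N\setminus S$ and $L(S\cup\{q\})=L(S)$. Division by $x-q$ preserves vanishing on $S$, so Lemma \ref{eigen} applies to $M=L(S)$. The points supporting its basis lie outside $N$, whence $L(S)=L(N)$.

Thus, as the points of $\bq$ are added one at a time, the codimension in $L$ grows by one at each step until $L(N)$ is reached. Therefore
$$
\operatorname{codim}L(\bq)=\min\bigl(|\bq|,\operatorname{codim}L(N)\bigr).
$$
The Gram determinant $\rho(\bq)$ of the vectors $v_q$, $q\in\bq$, is nonzero exactly when this codimension equals $|\bq|$. That condition depends only on $|\bq|$.
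\end{proof}

\subsection{Proof of Proposition \ref{integrable}}
For completeness we give the commutator computation of \cite{Buf}. Let $\varphi\in L$ vanish at $p$. Put $\psi=\varphi/(x-p)$ for $x\ne p$ and $\psi(p)=0$, so that $\psi\in L_2(\R,\mu)$. After a linear change of $(A,B)$ with determinant $1$, we may assume $A(p)=0$ and $B(p)=1$. Then $A(x)=(x-p)\Pi(x,p)=(x-p)\Pi(p,x)$, and so $\int A\psi\,d\mu=\varphi(p)=0$. Consequently,
$$
(x-p)\Pi\psi(x)-\varphi(x)=\int(x-y)\Pi(x,y)\psi(y)\,d\mu(y)=cA(x),
$$
where $c=\int B\psi\,d\mu$. The last integral converges, as one sees by taking $x$ with $A(x)\neq0$. Thus $\varphi=(x-p)(\Pi\psi-cv_p)$, and $\Pi\psi-cv_p\in L$. \qed

\section{Multiplicative functionals and total variation}

For a finite signed measure $m$ let $\|m\|=\sup_{|f|\le1}|\int f\,dm|$. In particular, $\|g\,\Prob_H\|=\|g\|_{L_1(\Prob_H)}$.

\subsection{The finite-dimensional inequality}

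\begin{lemma}\label{finite}
Let $M\subset L_2(\R,\mu)$ be finite-dimensional, and let $u$ be a nowhere vanishing Borel function with $uM\subset L_2(\R,\mu)$. Then
$$
\|\Prob_{uM}-\Prob_M\|^2\le4\int|u(x)-1|^2\,\Pi_M(x,x)\,d\mu(x).
$$
\end{lemma}

\begin{proof}
Both spaces have the same dimension $n$. By the singular value decomposition, there are orthonormal bases $(e_i)$ of $M$ and $(e_i')$ of $uM$ with $\langle e_i,e_j'\rangle=s_i\delta_{ij}$, $0\le s_i\le1$. Put
$$
\Phi=\frac{\det(e_i(x_j))}{\sqrt{n!}},\qquad \Phi'=\frac{\det(e'_i(x_j))}{\sqrt{n!}}.
$$
Expanding the determinants shows that $\Phi,\Phi'$ are unit vectors in $L_2(\mu^{\otimes n})$ with inner product $\prod_i s_i$. By (b) and the Cauchy-Schwarz inequality,
\begin{align*}
\|\Prob_{uM}-\Prob_M\|^2
&\le\Bigl(\int\bigl||\Phi'|^2-|\Phi|^2\bigr|\,d\mu^{\otimes n}\Bigr)^2
\le\|\Phi'-\Phi\|^2\,\|\Phi'+\Phi\|^2\\
&=4\Bigl(1-\prod_i s_i^2\Bigr)\le4\sum_i(1-s_i^2).
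\end{align*}
Now $1-s_i^2$ is the squared distance from $e_i$ to $uM$, so it is at most $\|ue_i-e_i\|^2$. It remains to sum over $i$.
\end{proof}

\subsection{The main inequality}

\begin{proposition}\label{key}
Let $H,H'$ be admissible, and suppose that multiplication by a Borel function $h$ maps $H$ bijectively onto $H'$. Let $W$ be a bounded Borel set such that $h$ is bounded on $W$ and has no zeros outside $W$. Put $\Psi_W(X)=\prod_{x\in X\cap W}|h(x)|^2$, and assume $\ee_H\Psi_W>0$. Then
\begin{equation}\label{key-ineq}
\left\|\frac{\Psi_W\,\Prob_H}{\ee_H\Psi_W}-\Prob_{H'}\right\|^2
\le4\int\limits_{\R\setminus W}\left|\frac1{h(x)}-1\right|^2\Pi_{H'}(x,x)\,d\mu(x).
\end{equation}
\end{proposition}

\begin{proof}
Choose a sequence $(\varphi_j)$ dense in $H$ such that $(h\varphi_j)$ is dense in $H'$. To do so, interleave a dense sequence in $H$ with the preimage of a dense sequence in $H'$. Let $K_n$ be the span of $\varphi_1,\dots,\varphi_n$, and let $M_n=hK_n$.

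Put $u=1$ on $W$ and $u=1/h$ outside $W$. The bounded function $uh$ equals $h$ on $W$ and $1$ elsewhere. Multiplication by it takes a basis of $K_n$ to a basis of $uM_n$, and multiplies the squared determinant in (b) by $\Psi_W$. Hence
$$
\Prob_{uM_n}=\frac{\Psi_W\,\Prob_{K_n}}{\ee_{K_n}\Psi_W}.
$$
Let $\Delta$ denote the right-hand side of \eqref{key-ineq}. Since $\Pi_{M_n}(x,x)\le\Pi_{H'}(x,x)$, Lemma \ref{finite} gives, for every local $f$ with $|f|\le1$,
$$
\left|\frac{\ee_{K_n}(f\Psi_W)}{\ee_{K_n}\Psi_W}-\ee_{M_n}f\right|^2\le\Delta.
$$
The functions $f$, $\Psi_W$ and $f\Psi_W$ are local. By Lemma \ref{approx}, the same inequality holds with $H,H'$ in place of $K_n,M_n$. Events determined by the particles in a bounded set form an algebra generating the Borel $\sigma$-algebra, so the supremum over these $f$ gives the total variation norm.
\end{proof}

\subsection{Proof of Proposition \ref{lim-cont} and Theorem \ref{main-cont}}

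\subsubsection{Equivalence of Palm measures}
Let $h$ be the function \eqref{h}, with value $1$ on the null set $\bq$. By Proposition \ref{palm}, multiplication by $h$ is a bijection of $L(\bq)$ onto $L(\bp)$.

The rational function $1/h-1$ vanishes at infinity, and its poles lie in $\bp\setminus\bq$. Fix $R_0,\varepsilon_0$ so that these points are interior to $W_{R_0,\varepsilon_0}$. Outside this window, $4|1/h-1|^2\le C/(1+x^2)$ with $C=C(\bp,\bq)$.

Let $R\ge R_0$ and $\varepsilon\le\varepsilon_0$. The function $h$ is bounded on $W=W_{R,\varepsilon}$ and has no zeros outside it. Also $\Psi_W>0$ almost surely, because $\mu(\bp)=0$. Proposition \ref{key} and the inequality $\Pi^{\bp}(x,x)\le\Pi(x,x)$ yield
\begin{equation}\label{tv}
\|\oPsi_{R,\varepsilon}\,\Prob^{\bq}-\Prob^{\bp}\|^2\le C\,\nu(\R\setminus W_{R,\varepsilon}).
\end{equation}
The measure $\nu$ is finite and has no atoms, so the right-hand side tends to zero. Hence the family $\oPsi_{R,\varepsilon}$ is Cauchy in $L_1(\Prob^{\bq})$, its limit satisfies $\oPsi\,\Prob^{\bq}=\Prob^{\bp}$, and \eqref{tv} becomes \eqref{rate}. Exchanging $\bp$ and $\bq$ gives equivalence. This proves Proposition \ref{lim-cont} and the first claim of the theorem.

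\subsubsection{A jointly Borel version}
Choose $R_k\to\infty$ and $\varepsilon_k\to0$ so that the set $\{|x|>R_k\}$ and all intervals of length $2\varepsilon_k$ have $\nu$-measure at most $4^{-k}$. For every $\bp,\bq$, the $L_1$-errors in \eqref{rate} are summable along this sequence, so the convergence is almost sure. The kernel $\Pi^{\bq}(x,y)$ is Borel in $(\bq,x,y)$ by the Gram-Schmidt formulas, so the normalizing constants are Borel in $(\bp,\bq)$ by \eqref{series}. Thus $\liminf_k\oPsi_{R_k,\varepsilon_k}$ is a jointly Borel version of $\oPsi$.

\subsubsection{Change of variables}
Write $J=d(\mu\circ F)/d\mu$ and note that $F(V)=V$. Apply \eqref{disint} to $G\circ F^{-1}$, calling the integration variable $\bp$, and substitute $\bp=F\bq$. For almost every $\bq$, both $\bq$ and $F\bq$ lie in $U$. Since $F$ fixes configurations disjoint from $V$, the integral $\int G\,d(\Prob\circ F)$ equals
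$$
\sum_{l\ge0}\frac1{l!}\int\limits_{V^l}\rho(F\bq)\prod_{i=1}^lJ(q_i)
\int\limits_{\{Y\cap V=\varnothing\}}G(\bq\cup Y)\,d\Prob^{F\bq}(Y)\,d\mu^{\otimes l}(\bq).
$$
Here $\Prob^{F\bq}=\oPsi(F\bq;\bq;\cdot)\,\Prob^{\bq}$ by the first claim, and $\rho(F\bq)=0$ whenever $\rho(\bq)=0$ by Proposition \ref{zeros}. By \eqref{disint} again, the sum is the $\Prob$-integral of $G$ times the right-hand side of \eqref{rn-cont}. This proves absolute continuity and \eqref{rn-cont}. The same argument for $F^{-1}$ gives equivalence. \qed

\subsection{Proof of Proposition \ref{lim-discr} and Theorem \ref{main-discr}}
Fix $\bq\subset N$ and put $\bp=\sigma\bq$. Define $h$ by \eqref{h} on $E\setminus N$, and set $h=1$ elsewhere. Both $h$ and $1/h$ are bounded, so $H'=hH_{\bq}$ is closed. Moreover, $4|1/h-1|^2\le C/(1+x^2)$ for some $C$. Proposition \ref{key} with $W=[-R,R]$ gives
$$
\|\oPsi_R\,\Prob_{H_{\bq}}-\Prob_{H'}\|^2\le\sum_{x\in E,\ |x|>R}\frac C{1+x^2}\longrightarrow0.
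$$
This proves Proposition \ref{lim-discr}. Under Assumption \ref{div}, Proposition \ref{palm} shows that $H'=H_{\bp}$, so
\begin{equation}\label{discr-palm}
\Prob_{H_{\bp}}=\oPsi(\sigma;\bq;\cdot)\,\Prob_{H_{\bq}}.
\end{equation}

We next recover the known description of $\Prob_{H_{\bq}}$ as a conditional measure, cf. \cite{Lyons}. By inclusion-exclusion, $\Prob^{\bq}(X\cap N=\varnothing)=\eta(\bq)$. This number is positive. Indeed, a null vector $f\in\ell_2(N)$ of the matrix defining $\eta(\bq)$ satisfies $\langle\Pi^{\bq}f,f\rangle=\|f\|^2$, hence belongs to $L$, hence is zero. Multiplication by $\chi_{E\setminus N}$ is a bijection of $L(\bq)$ onto $H_{\bq}$. Apply Proposition \ref{key} to this multiplier with $W=N$. The right-hand side of \eqref{key-ineq} vanishes, so $\Prob_{H_{\bq}}$ is $\Prob^{\bq}$ conditioned on $X\cap N=\varnothing$.

Now use the coordinate $Y=X\setminus N$ on the event $\{X\cap N=\bq\}$. By \eqref{disint} with $V=N$, the restrictions of $\Prob$ and $\Prob\circ\sigma$ to this event are, respectively,
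$$
\rho(\bq)\eta(\bq)\,\Prob_{H_{\bq}}\qquad\text{and}\qquad\rho(\bp)\eta(\bp)\,\Prob_{H_{\bp}}.
$$
By Proposition \ref{zeros}, the two coefficients are both zero or both positive. Therefore \eqref{discr-palm} gives absolute continuity and \eqref{rn-discr}. The same argument for $\sigma^{-1}$ gives equivalence. \qed

\begin{thebibliography}{99}

\bibitem{Bar} Y. Baraud, Estimation of the density of a determinantal process, Confluentes Math. 5 (2013), no. 1, 3--21; arXiv:1201.6551.

\bibitem{BMEL} L. Bittel, A. A. Mele, J. Eisert, L. Leone, Optimal trace-distance bounds for free-fermionic states: testing and improved tomography, Quantum 9 (2025), 1641.

\bibitem{Buf} A. I. Bufetov, Quasi-symmetries of determinantal point processes, Ann. Probab. 46 (2018), no. 2, 956--1003; arXiv:1409.2068.

\bibitem{Buf26} A. I. Bufetov, Decay of correlations for multiplicative functionals of determinantal point processes, arXiv:2611.01379.

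\bibitem{BQ} A. I. Bufetov, Y. Qiu, Determinantal point processes associated with Hilbert spaces of holomorphic functions, Comm. Math. Phys. 351 (2017), 1--44; arXiv:1411.4951.

\bibitem{BR} A. I. Bufetov, R. V. Romanov, Division subspaces and integrable kernels, Bull. Lond. Math. Soc. 51 (2019), 267--277.

\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres, B. Vir\'ag, Determinantal processes and independence, Probab. Surv. 3 (2006), 206--229.

\bibitem{Lyons} R. Lyons, Determinantal probability measures, Publ. Math. Inst. Hautes \'Etudes Sci. 98 (2003), 167--212.

\bibitem{Mac} O. Macchi, The coincidence approach to stochastic point processes, Adv. Appl. Probab. 7 (1975), 83--122.

\bibitem{Ols1} G. Olshanski, The quasi-invariance property for the Gamma kernel determinantal measure, Adv. Math. 226 (2011), 2305--2350.

\bibitem{Ols2} G. Olshanski, Determinantal point processes and fermion quasifree states, Comm. Math. Phys. 378 (2020), 507--555; arXiv:2002.10723.

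\bibitem{OS} H. Osada, T. Shirai, Absolute continuity and singularity of Palm measures of the Ginibre point process, Probab. Theory Related Fields 165 (2016), 725--770; arXiv:1406.3913.

\bibitem{ST} T. Shirai, Y. Takahashi, Random point fields associated with certain Fredholm determinants. I. Fermion, Poisson and boson point processes, J. Funct. Anal. 205 (2003), 414--463.

\bibitem{Sos} A. Soshnikov, Determinantal random point fields, Russian Math. Surveys 55 (2000), no. 5, 923--975.

\end{thebibliography}
\end{document}
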